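\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\mip}{\textsf{i}-partition\xspace}
\newcommand{\Ink}{\mathsf{Ink}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\nd}{\bar\delta}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}

\title{Minimum Ink Partitions of a Rectilinear Polygon:\\
A Subcubic Algorithm and a Clique Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum ink partition divides a rectilinear polygon into rectangles by cuts of the least total length. For a polygon with $n$ vertices and no holes, Kim, Lee, and Ahn computed one in $O(n^3)$ time and asked whether subcubic time is possible. We show that the problem can be solved within the time of one $(\min,+)$-product of $n\times n$ matrices. This gives a deterministic $O(n^{2.993})$-time algorithm for arbitrary real coordinates. We also prove a conditional lower bound that holds already for histograms. An $O(n^{\alpha}L^{O(1)})$-time algorithm for $L$-bit coordinates would find a minimum weight $3k$-clique in an $N$-node graph in $N^{\alpha k+O(1)}$ time. Hence the exponent $3$ is optimal for combinatorial algorithms under the combinatorial clique hypothesis, and beating the exponent of the $(\min,+)$-product would also beat it for minimum weight clique.
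\end{abstract}

\section{Introduction}
Cutting a polygon into simple pieces is a basic task in computational geometry. For a rectilinear polygon the natural pieces are rectangles. Such partitions arise in VLSI layout, where a routing region is divided into rectangular channels and the total length of the boundaries between channels should be small~\cite{LPRS}.

We study the \emph{minimum ink partition} (\mip, in short) of an axis-aligned rectilinear polygon $P$ with $n$ vertices and no holes. It is a partition of $P$ into axis-aligned rectangles that minimizes the total length of the segments drawn inside $P$.

\subsection{Previous works}
Lingas, Pinter, Rivest, and Shamir~\cite{LPRS} gave an $O(n^4)$-time algorithm for the problem and an $O(n^3)$-time algorithm for histograms. They also proved that the problem is NP-hard for polygons with holes. For staircase polygons, Du and Zhang~\cite{DZ} obtained $O(n^2)$ time with the speed-up technique of Knuth and Yao~\cite{Knuth,Yao}. Kim, Lee, and Ahn~\cite{KLA} reached $O(n^3)$ time for all polygons without holes, and left a subcubic algorithm as their first open problem. We are aware of no faster algorithm, even for histograms, and of no superlinear polynomial conditional lower bound.

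Valiant~\cite{Valiant} reduced context-free parsing to matrix multiplication, and his recursion extends to other interval dynamic programs~\cite{Okhotin,ZTZ}. Weighted programs lead to $(\min,+)$-products, for which Alman and Vassilevska Williams~\cite{AV} recently found the first truly subcubic algorithm. Its exponent was improved in~\cite{SY,EZ}. In the other direction, Abboud, Backurs, and Vassilevska Williams~\cite{ABV} reduced clique detection to parsing and to RNA folding.

\subsection{Our results}
We show that an $O(m^\mu)$-time algorithm for the $(\min,+)$-product of $m\times m$ matrices, with $\mu>2$, yields an $O(n^\mu)$-time algorithm for an \mip (Theorem~\ref{thm:upper}). No general position is assumed. With the product algorithm of~\cite{EZ}, the running time is $O(n^{2.993})$, which answers the question of Kim et al.

One might hope for much more, namely that the quadratic bound for staircases extends to all polygons. Our second result is evidence that it does not. If histograms with $L$-bit coordinates can be partitioned in $O(n^\alpha L^{O(1)})$ time, then a minimum weight $3k$-clique can be found in $N^{\alpha k+O(1)}$ time. For polynomially bounded coordinates, an $O(n^\alpha)$-time algorithm solves weighted Max-Cut in $2^{\alpha N/3}N^{O(1)}$ time (Theorem~\ref{thm:lower}). To our knowledge, the fastest algorithm for minimum weight clique is the reduction to the $(\min,+)$-product~\cite{NP,AV}. Our two bounds therefore meet unless that reduction can be beaten. We do not prove that the \mip problem is equivalent to the $(\min,+)$-product itself.

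\myparagraph{Sketches of our proofs.}
We encode a partition as a quadrangulation of an abstract $n$-gon whose vertices are the edges of $P$. The only geometric condition is that no quadrilateral describes a negatively oriented rectangle. This condition involves both diagonals of the quadrilateral, so the recurrence is not a matrix product as it stands. We decompose both coordinate orders into bicliques, and evaluate the pieces inside a ternary version of Valiant's recursion.

For the lower bound, we view a partition of a staircase as a binary tree, and the position of a leaf in the tree as the value of a binary counter. A small tooth in the boundary violates the quadrangle inequality behind the Knuth--Yao technique. Chains of teeth let us add numbers to the counter at arbitrary costs. We then use the high digits of the counter as a stack and the low digits as a register. This is enough to search for a minimum weight triangle.

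Section~\ref{sec:prelim} contains definitions and a base lemma, and Section~\ref{sec:previous} reviews the earlier tools. The algorithm is in Section~\ref{sec:algorithm} and the lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
Let $e_0,\dots,e_{n-1}$ be the edges of $P$ in counterclockwise order, with $e_i$ horizontal for even $i$. Let $c_i$ be the coordinate that is constant on $e_i$. The \emph{ink} of a partition is the total length of its cuts, and $\Ink(P)$ is the ink of an \mip. The \emph{cost} of a partition is the sum of the widths and heights of its rectangles. It equals the ink plus half the perimeter of $P$. A \emph{histogram} is a rectilinear polygon that is a union of rectangles standing on one horizontal edge.

We write $[\,\cdot\,]$ for the indicator of a condition. For an integer $x\ge0$, $\pop(x)$ is the number of ones in its binary expansion, and $x\preceq y$ means that every one of $x$ is also a one of $y$. For $x\ne0$, $\nu(x)$ is the exponent of the largest power of two dividing $x$.

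\myparagraph{Walls and rays.}
The \emph{skeleton} of a partition is the plane graph formed by the boundaries of its rectangles. A \emph{wall} is a maximal vertical segment of the skeleton, or a maximal horizontal segment with no vertex of degree four in its interior. Every side of a rectangle and every edge of $P$ lies in a single wall.

In a \emph{ray partition}, every reflex vertex of $P$ sends exactly one cut, its \emph{ray}, which extends an incident edge. There are no other cuts, and no two rays cross. The following lemma is a form of the sliding argument in~\cite{LPRS}.

\begin{lemma}\label{lem:walls}
There is an \mip in which every wall contains an edge of $P$. If no two edges of $P$ are collinear, it is a ray partition.
\end{lemma}
\begin{proof}
Consider a partition with a wall that contains no edge of $P$. The wall has rectangles on both sides, and each of its ends lies in the interior of a perpendicular segment of the skeleton. So we can move it parallel to itself in either direction until a rectangle collapses. The cost changes linearly, and we choose a direction in which it does not increase. The number of rectangles drops, so repeating this step ends with a partition of the required kind. There are finitely many such partitions, and the best one is an \mip.

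If no two edges are collinear, every wall is one edge with extensions. A vertex of degree four would give two collinear walls, so there is none.
\end{proof}

\section{Previous algorithms and tools}\label{sec:previous}
The algorithms of~\cite{LPRS,KLA} solve $O(n^2)$ subpolygons, each separated from $P$ by at most two cuts, by trying the rectangles at one corner. Kim et al.\ reduce the number of trials to $O(n)$ per subpolygon on average. We do not use their classification of subpolygons, but we need the following two tools.

\myparagraph{The $(\min,+)$-product.}
The product of matrices $A$ and $B$ has entries $\min_k(A_{ik}+B_{kj})$. Infinite entries can be simulated by large numbers.

\begin{lemma}[Theorem 1.1 of \cite{EZ}]\label{lem:minplus}
The $(\min,+)$-product of two real $m\times m$ matrices can be computed deterministically in $O(m^{2.9929729})$ time on a real RAM that only adds, subtracts, and compares reals.
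\end{lemma}

\myparagraph{Staircases and trees.}
Let $p_i=(s_i+o_i,\;s_K-s_i+o_i)$ for $0\le i\le K$, where $s_0=o_0=o_K=0$. Assume that $x(p_i)$ increases and $y(p_i)$ decreases with $i$. The union of the rectangles $[0,x(p_i)]\times[0,y(p_i)]$ for $0<i<K$ is a \emph{staircase}. We call $p_i$ \emph{contact} $i$, and the step between contacts $i-1$ and $i$ \emph{leaf} $i$. Every leaf other than the first and the last has one reflex vertex. The next lemma is the usual interval recurrence for staircases (cf.~\cite{DZ}).

\begin{lemma}\label{lem:stair}
The ray partitions of a staircase correspond to the full binary trees with $K$ leaves. Let $\delta_i$ be the depth of leaf $i$, and let $\deg_i$ be the number of internal nodes whose range of leaves begins or ends at contact $i$. The cost of the partition is
\[
\sum_{i=1}^K (s_i-s_{i-1})\,\delta_i+\sum_{i=1}^{K-1} o_i\,(2-\deg_i).
\]
\end{lemma}
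\begin{proof}
All rays go left or down, so the rectangle at the origin has its opposite corner at a contact. Removing it leaves at most two smaller staircases. A node that ranges from contact $i$ to contact $j$ and splits at $k$ gives a rectangle of cost $s_j-s_i+2o_k-o_i-o_j$.
\end{proof}

Lay out intervals of lengths $2^{-\delta_1},\dots,2^{-\delta_K}$ consecutively from $0$. The $\delta_i$ are the leaf depths of a full binary tree if and only if the intervals end at $1$ and each starts at a multiple of its own length. The nodes of the tree are then dyadic intervals. Hence, if leaves $i$ and $i+1$ both have depth $\delta$ and meet at position $t$, then
\begin{equation}\label{eq:deg}
\deg_i=2\nu(2^\delta t).
\end{equation}

\section{\mip algorithm}\label{sec:algorithm}
Throughout this section, $\mu>2$ is a constant such that $(\min,+)$-products take $O(m^\mu)$ time.

\subsection{Partitions as quadrangulations}
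Let $i<k<l<j$ have odd consecutive differences. Visit the lines through $e_i,e_k,e_l,e_j$ in this cyclic order, turning at their intersection points. The resulting \emph{loop} bounds a rectangle of signed area $(-1)^i(c_l-c_i)(c_k-c_j)$. Define
\[
\wt(i,k,l,j)=\begin{cases}
|c_l-c_i|+|c_k-c_j|&\text{if the signed area is positive,}\\
0&\text{if it is zero,}\\
\infty&\text{if it is negative.}
\end{cases}
\]
Let $f(i,i+1)=0$, and for odd $j-i\ge3$ let
\begin{equation}\label{eq:rec}
f(i,j)=\min_{k,l}\ \bigl(f(i,k)+f(k,l)+f(l,j)+\wt(i,k,l,j)\bigr).
\end{equation}
All other values of $f$ are $\infty$. Then $f(0,n-1)$ is the minimum weight of a quadrangulation of a convex $n$-gon with vertices $0,\dots,n-1$. The proof of the next lemma uses the well-known contact graph of the segments of a rectangular dissection~\cite{Felsner}.

\begin{lemma}\label{lem:quad}
The rectangles of positive area in a minimum weight quadrangulation form an \mip of $P$.
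\end{lemma}
\begin{proof}
Take a quadrangulation of finite weight. On the line through $e_i$, the directed segments contributed by the quadrilaterals around vertex $i$ telescope to $e_i$. So the loops add up to the boundary of $P$, and their winding numbers add up to the indicator function of $P$ almost everywhere. No loop is negatively oriented. Hence the rectangles of positive area partition $P$, and the cost of this partition is the weight of the quadrangulation.

Conversely, take the \mip of Lemma~\ref{lem:walls}. Split every vertex of its skeleton into one copy for each wall through it, and link the copy on the vertical wall to the other copies. Then contract every wall to a node. The result is a connected simple plane graph $\Gamma$. Its inner faces are $4$-cycles, one for each rectangle. Its outer walk visits the walls containing $e_0,\dots,e_{n-1}$ in order. Every node lies on this walk, so $\Gamma$ is outerplanar.

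While the outer walk has length at least four, we shorten it by two. Consider a leaf block of $\Gamma$, or $\Gamma$ itself if it has no cut node.
\begin{itemize}
\item If the block is a bridge, the walk contains $u,v,u,z$ with $v$ of degree one. These four positions form a quadrilateral of weight zero. We delete $v$.
\item Otherwise the weak dual of the block is a tree. Some leaf face of it has two consecutive nodes $v,v'$ of degree two in $\Gamma$, because the block has at most one cut node. The walk contains this face as $u,v,v',z$. These four positions form a quadrilateral whose loop is the counterclockwise boundary of the corresponding rectangle. We delete $v$ and $v'$.
\end{itemize}
In both cases the walk now goes directly from $u$ to $z$, and all nodes remain on the outer face. The quadrilaterals cut off in this way form a quadrangulation whose weight is the cost of the partition.
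\end{proof}

\subsection{Evaluating many quadrilaterals at once}
\begin{lemma}\label{lem:batch}
Let $U$ be a set of $m$ indices, and let $F$ be a table on $U\times U$ that is finite only where $j-i$ is positive and odd. In $O(m^\mu)$ time, we can compute
\[
\min_{k,l\in U}\ \bigl(F(i,k)+F(k,l)+F(l,j)+\wt(i,k,l,j)\bigr)
\]
for all $i,j\in U$. Afterwards, a minimizing pair $(k,l)$ for any given $(i,j)$ can be found in $O(m)$ time.
\end{lemma}
\begin{proof}
Fix the parity of $i$. The weight is finite in four cases: $c_i=c_l$, or $c_j=c_k$, or one of two combinations of strict inequalities. In each case, $(i,l)$ and $(k,j)$ each range over one of the relations $<$, $>$, $=$, or the complete relation. Also, the weight is a sum of terms that depend on one index each, and we absorb these terms into three copies of $F$.

Each of these relations is a union of bicliques $X\times Y$, with $O(m/s)$ bicliques of \emph{scale} $s$ for every power of two $s=O(m)$. Here scale $s$ means that $|X|,|Y|\le s$. For a strict order, sort both sides together, resolve ties so that no equal pair is included, and halve the list recursively. For equality, group the indices by coordinate.

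Take a biclique $X\times Y$ of scale $s$ for $(i,l)$ and a biclique $X'\times Y'$ of scale $s'$ for $(k,j)$. Their contribution is the product of the three submatrices on $X\times X'$, $X'\times Y$, and $Y\times Y'$. If $s\le s'$, we multiply the first two factors first, so that the intermediate matrix is $s\times s$. Otherwise we multiply the last two first, so that it is $s'\times s'$. With $a=\min(s,s')$ and $b=\max(s,s')$, this takes $O(b/a)$ products of $a\times a$ matrices.

All pairs of bicliques of these two scales therefore take $O\bigl(\frac{m^2}{ab}\cdot\frac ba\cdot a^\mu\bigr)=O(m^2a^{\mu-2})$ time. For each $a$ there are $O(1+\log(m/a))$ choices of $b$. Since $\mu>2$, the sum over all scales is $O(m^\mu)$.

We keep the intermediate matrices, and record for each entry the pair of bicliques that gave its minimum. Two scans then recover $k$ and $l$.
\end{proof}

\subsection{Order of evaluation}
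We adapt Valiant's recursion~\cite{Valiant}, in the form given by Okhotin~\cite{Okhotin}, to the three factors of~\eqref{eq:rec}. Add dummy indices so that their number is a power of two. We maintain tentative values, initially $0$ for the pairs $(i,i+1)$ and $\infty$ for all others.

The procedure $\mathsf{Complete}(I,J)$ receives two dyadic index intervals of equal length, with $I$ to the left of $J$, and computes $f$ on $I\times J$. The \emph{gap} is the set of indices between $I$ and $J$. The procedure assumes the following.
\begin{enumerate}
\item $f$ is known for all pairs in the smallest interval containing $I\cup J$, except for those in $I\times J$.
\item The tentative values on $I\times J$ account for every term of~\eqref{eq:rec} with $k$ or $l$ in the gap.
\end{enumerate}
If $|I|=1$, the tentative value is final. Otherwise let $I_1,I_2$ and $J_1,J_2$ be the left and right halves of $I$ and $J$. We call the procedure on $(I_2,J_1)$, $(I_1,J_1)$, $(I_2,J_2)$, and $(I_1,J_2)$, in this order. Before each call, we apply Lemma~\ref{lem:batch} to $U=I\cup J$ and the values of $f$ known so far, and lower the tentative values accordingly.

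\begin{lemma}\label{lem:complete}
$\mathsf{Complete}(I,J)$ is correct and takes $O(|I|^\mu)$ time.
\end{lemma}
\begin{proof}
The order of the calls guarantees condition 1 for each call $(I',J')$. For condition 2, consider a term for $(i,j)\in I'\times J'$ with $k$ or $l$ in the gap of $(I',J')$. If $k$ or $l$ is in the gap of $(I,J)$, the term is already accounted for. Otherwise $k,l\in U$. None of $(i,k)$, $(k,l)$, $(l,j)$ lies in $I'\times J'$, so these three values are known and Lemma~\ref{lem:batch} includes the term. The running time satisfies $T(m)=4T(m/2)+O(m^\mu)$, which gives $T(m)=O(m^\mu)$.
\end{proof}

\begin{theorem}\label{thm:upper}
If the $(\min,+)$-product of two $m\times m$ matrices can be computed in $O(m^\mu)$ time for some $\mu>2$, then an \mip of a rectilinear polygon with $n$ vertices and no holes can be computed in $O(n^\mu)$ time. In particular, it can be computed deterministically in $O(n^{2.993})$ time on a real RAM.
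\end{theorem}
\begin{proof}
To compute $f$ on a dyadic interval, we compute it on both halves recursively and call $\mathsf{Complete}$ on the halves. The gap is empty, so the assumptions hold. By Lemma~\ref{lem:complete}, the total time is $O(n^\mu)$. By Lemma~\ref{lem:batch}, we trace back an optimal quadrangulation in $O(n^2)$ time, and Lemma~\ref{lem:quad} turns it into an \mip. Lemma~\ref{lem:minplus} gives the stated exponent.
\end{proof}

\section{Lower bound for histograms}\label{sec:lower}
We define an intermediate problem on binary trees, realize it by a histogram, and then encode minimum weight triangles in it.

\subsection{Counter programs}
A \emph{counter program} is a sequence of $K$ leaves, each with a \emph{nominal depth} $\nd_i$, in which some disjoint blocks are marked as windows. A \emph{window} of type $\tau\in\{3,4\}$ and size $r$ consists of leaves of one nominal depth $\nd$. They form $r+2$ \emph{pairs} of adjacent leaves, with $\tau-2$ \emph{single} leaves between consecutive pairs. The pairs are numbered $0,\dots,r+1$, either from the left or from the right. The window carries an integer table $\psi(0),\dots,\psi(r)$ and an even integer $\theta\ge0$. Leaves outside the windows are \emph{pads}. Each window lies between two pads of its own nominal depth.

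A \emph{run} chooses a number $q\in\{0,\dots,r\}$ for each window. Pairs $0,\dots,q$ are \emph{open} and the others are \emph{closed}. The leaves of closed pairs get depth $\nd_i+1$, and all other leaves get depth $\nd_i$. The run is \emph{valid} if these are the leaf depths of a full binary tree. Let $t_j\in[0,1]$ be the position at which the two leaves of pair $j$ meet. The \emph{cost} of a valid run is the sum, over all windows, of
\[
\psi(q)-\theta\sum_{j=0}^{q}\nu(2^{\nd}t_j).
\]
In units of $2^{-\nd}$, the length of a window is $q$ plus a constant, and consecutive points among $t_0,\dots,t_q$ are $\tau$ apart.

\subsection{From counter programs to histograms}\label{sec:geometry}
Fix a program that has a valid run. Let $H\le K$ be its largest nominal depth, and let $Z\ge1$ bound all $|\psi(q)|$ and $\theta$. For a large constant $C_0$ divisible by $100$, put
\[
\eta=C_0K^2Z,\qquad \gamma=C_0K\eta,\qquad G=\gamma/100,\qquad \Omega=C_0K^2\gamma .
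\]
The constants hidden in the geometric estimates below do not depend on $C_0$. Let $\bar P$ be the staircase with $s_i-s_{i-1}=\bar w_i:=\Omega\,2^{H-\nd_i}$ and all $o_i=0$. We obtain $P$ from $\bar P$ in three steps.

\myparagraph{Weights.}
Add $\gamma$ to $s_i-s_{i-1}$ for every pad and every single leaf. For one leaf of pair $j$ of each window, add $h_j$, where
\[
h_0=\eta,\qquad h_{r+1}=-\eta,\qquad h_j=\psi(j-1)-\psi(j)\quad(1\le j\le r).
\]
Set $o_i=\theta/2$ for the contact inside each pair.

\myparagraph{Double contacts.}
Replace every contact $p_i$ that is adjacent to a single leaf by the two convex corners $p_i+(\sigma-\frac12)(\eta,-\eta)$, $\sigma\in\{0,1\}$, with a reflex vertex between them. We call it a \emph{double contact}. The two leaves next to it have the same value of $\bar w$.

\myparagraph{Teeth.}
Replace the reflex vertex of every single leaf by a \emph{tooth}. With that vertex as the origin, the tooth is the chain
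\begin{gather*}
r_0=(0,y_0),\quad (x_1,y_0),\quad r_1=(x_1,12G),\quad r_2=(15G,12G),\quad (15G,13G),\\
(x_2,13G),\quad r_3=(x_2,10G),\quad (x_3,10G),\quad r_4=(x_3,0).
\end{gather*}
Its reflex vertices are $r_0,\dots,r_4$. The first single leaf between two consecutive pairs gets a tooth of \emph{type} I, with $(x_1,x_2)=(11G,30G+\eta)$. The second one, if present, gets \emph{type} II, with $(x_1,x_2)=(12G,40G)$. The numbers $y_0,x_3=\gamma+O(\eta)$ are chosen in Lemma~\ref{lem:niche}.

\medskip
The polygon $P$ is a histogram with $O(K)$ vertices and no two collinear edges. All possible rays go left or down, except that $r_2$ may send a ray to the right inside its tooth.

Choose a \emph{spin} $\sigma_i\in\{0,1\}$ for each double contact, and keep only the corresponding corner. The contacts then define a staircase $Q_\sigma\subseteq P$. The rest of $P$ consists of one possibly empty \emph{niche} for each leaf. A niche is separated from $Q_\sigma$ by a vertical and a horizontal \emph{arm}, which meet at the reflex vertex of $Q_\sigma$. If $\sigma_i=0$, the reflex vertex of contact $i$ sends the vertical arm of leaf $i+1$. If $\sigma_i=1$, it sends the horizontal arm of leaf $i$. Any partitions of $Q_\sigma$ and of the niches together give a partition of $P$.

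\begin{lemma}\label{lem:shape}
There is an \mip of $P$ that consists, for some $\sigma$, of the arms, of rays inside the niches, and of a ray partition of $Q_\sigma$ with $\delta_i\in\{\nd_i,\nd_i+1\}$ for all $i$.
\end{lemma}
\begin{proof}
Take an optimal ray partition of $P$ (Lemma~\ref{lem:walls}). Every coordinate of $P$ is within $O(K\gamma)$ of a coordinate of $\bar P$. Rounding to these coordinates is monotone, so it gives a partition of $\bar P$. It changes the total length of the rays by $O(K^2\gamma)$.

No ray can stop the ray of a double contact $i$ before it has passed along an entire adjacent leaf edge. After rounding, this ray therefore has length $\bar w_i$ on the boundary of $\bar P$. Let $B$ be the sum of these lengths. The rounded rays have total length at least $B+\Ink(\bar P)$. On the other hand, an optimal tree for $\bar P$ with arbitrary spins shows that $\Ink(P)\le B+\Ink(\bar P)+O(K^2\gamma)$. All rounded lengths are multiples of $\Omega$. So the parts of the rounded rays in the interior of $\bar P$ do not overlap, and they form an \mip of $\bar P$.

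Call a ray \emph{long at leaf} $i$ if its rounding enters the interior of $\bar P$ at the reflex vertex of leaf $i$. For $1<i<K$ there is at least one such ray, and at most one in each direction. Suppose that there are two. In the partition of $\bar P$, no cut ends on the horizontal one from below. We could delete it if no cut ends on it from above, and move it up otherwise. Both would save ink. So exactly one ray is long at leaf $i$.

The only rays near that reflex vertex come from leaf $i$ and from contacts $i-1$ and $i$. Suppose that the long ray is vertical; the other case is symmetric. If contact $i-1$ sends no ray down, then the leftmost reflex vertex of the leaf does, since a ray to the left would be long. This gives the vertical arm. A horizontal ray that stopped it near the leaf would be long, so the vertical arm extends to the long ray.

If contact $i$ sends no ray to the left, consider the rightmost reflex vertex of the leaf. Either it is the source of the long ray, and the niche is empty, or it sends a ray to the left. So a nonempty niche has a horizontal arm. A vertical ray that stops this arm is long, so it ends on the vertical arm. The partition thus has the stated form, and its tree is optimal for $\bar P$.

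Every tree satisfies $\sum_i2^{-\delta_i}=1$. By Lemma~\ref{lem:stair}, an optimal tree for $\bar P$ therefore minimizes $\sum_i(2^{-\nd_i}\delta_i+2^{1-\delta_i})$. Over the integers, the $i$-th term is minimal exactly at $\delta_i=\nd_i$ and $\delta_i=\nd_i+1$. A valid run minimizes all terms at once, so every optimal tree does.
\end{proof}

For a double contact $i$, let $\chi_i=1$ if it is the left end of a pair, $\chi_i=-1$ if it is the right end of a pair, and $\chi_i=0$ otherwise.

\begin{lemma}\label{lem:niche}
The numbers $y_0$ and $x_3$ can be chosen so that the minimum total length of the arms and of the rays inside the niches is a constant plus
\[
\frac\eta2\Bigl(\sum_{i\text{ of type I}}[\sigma_{i-1}=\sigma_i]+\sum_{i\text{ of type II}}[\sigma_{i-1}\ne\sigma_i]+\sum_{i\text{ double}}\chi_i\sigma_i\Bigr).
\]
\end{lemma}
\begin{proof}
Consider a tooth at leaf $i$, and put $v=1-\sigma_{i-1}$ and $u=\sigma_i$. In the coordinates of the tooth, the arms lie on the lines $x=-X$ and $y=-Y$, where $X=v\eta$ and $Y=u\eta$.

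If $v=0$, the vertex $r_0$ sends the vertical arm. If $v=1$, it sends a ray of length $\eta$ to the left. Indeed, a downward ray is longer than $50G$, and deleting it only requires extending at most three rays by $\eta$. In the same way, $r_4$ sends the horizontal arm if $u=0$, and a ray of length $\eta$ if $u=1$.

The least total length of the rays of $r_1,r_2,r_3$ depends on where the ray of $r_3$ ends.
\begin{center}
\begin{tabular}{ll}
ray of $r_3$ ends on & total length\\ \hline
the horizontal arm & $(10G+Y)+(12G+Y)+\min(x_1+X,\,12G+Y)$\\
the ray of $r_1$ & $(x_2-x_1)+(12G+Y)+2G$\\
the ray of $r_2$ & at least $38G$\\
the vertical arm & $x_2+X+4G$
\end{tabular}
\end{center}
For type I, the first two rows are $33G+X+2Y$ and $33G+\eta+Y$, and the others are at least $34G$. The minimum is $33G+Y+\eta(u+v-uv)$. For type II, the first row is the minimum, and it equals $34G+2Y+\eta uv$. Up to terms that are affine in the spins, $-\eta uv$ equals $\frac\eta2[\sigma_{i-1}=\sigma_i]$, and $\eta uv$ equals $\frac\eta2[\sigma_{i-1}\ne\sigma_i]$.

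It remains to fix the affine terms, which include the lengths of the arms. For a tooth, the coefficient of $u$ is $\bar w_i+\gamma-x_3+O(\eta)$, and that of $v$ is $\bar w_i+\gamma-y_0+O(\eta)$. The $O(\eta)$ terms do not depend on $x_3$ or $y_0$. Any other leaf has at most one adjacent double contact. It contributes $\bar w_i+O(\eta)$ if that contact sends its ray along the leaf, and $0$ otherwise.

In the total coefficient of a spin, the two terms $\bar w$ cancel. Every double contact is adjacent to a tooth, and each parameter $x_3$ or $y_0$ affects only one spin. So integer values $\gamma+O(\eta)$ give each spin $\sigma_i$ the coefficient $\chi_i\eta/2$.
\end{proof}

\begin{lemma}\label{lem:histogram}
The histogram $P$ has integer coordinates of $O(H+\log(KZ))$ bits, and $\Ink(P)-\Delta$ is the minimum cost of a valid run, for an integer $\Delta$. Both $P$ and $\Delta$ can be computed with $O(K)$ arithmetic operations.
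\end{lemma}
\begin{proof}
By Lemma~\ref{lem:shape}, it suffices to minimize over the spins and over the trees with $\delta_i\in\{\nd_i,\nd_i+1\}$. By Lemma~\ref{lem:stair}, the ink inside $Q_\sigma$ is a constant plus
\[
\sum_i(s_i-s_{i-1})\,\delta_i+\eta\sum_{i\text{ double}}(\sigma_i-\tfrac12)(\delta_i-\delta_{i+1})-\sum_i o_i\deg_i .
\]
To this we add the expression of Lemma~\ref{lem:niche}.

First, $\sum_i\bar w_i\delta_i$ is the same for all these trees. Each pad or single leaf of depth $\nd_i+1$ costs an additional $\gamma$, while all remaining terms vary by $O(K\eta)$ in total. A valid run has no such leaf, so neither does an optimal tree. Each pair then starts and ends at a multiple of $2^{-\nd}$. Hence both its leaves have the same depth $\nd+z$, with $z\in\{0,1\}$.

Next we minimize over the spins. Up to a constant, a double contact at the left end of a pair contributes
\[
-\eta z(\sigma-\tfrac12)+\tfrac\eta2\sigma=\tfrac\eta2[\sigma\ne z].
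\]
Likewise, one at the right end contributes $\frac\eta2[\sigma=z]$. So the terms between consecutive pairs $j$ and $j+1$ form a chain of conditions, each costing $\eta/2$ if violated. Exactly two of them ask for inequality: the one at the right end of a pair, and the one at the type I tooth. Their minimum is therefore $\frac\eta2[z_j\ne z_{j+1}]$.

By~\eqref{eq:deg}, a window now contributes a constant plus
\[
\Bigl(\frac\eta2\sum_{j=0}^r[z_j\ne z_{j+1}]+\eta z_0-\eta z_{r+1}\Bigr)+\sum_{j=1}^rh_jz_j-\theta\sum_{j:\,z_j=0}\nu(2^{\nd}t_j).
\]
The part in parentheses equals $-\eta/2$ if $z_j=[j>q]$ for some $0\le q\le r$, and it is nonnegative otherwise. The other two sums, taken over all windows, are $O(K^2Z)$ in absolute value, which is much less than $\eta$. So an optimal tree is a valid run. For a run, $\sum_{j=1}^rh_jz_j=\psi(q)-\psi(r)$, and we obtain its cost up to a constant. All the constants above are explicit.
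\end{proof}

\subsection{From triangles to counter programs}
\myparagraph{Problem statement.}
An instance of $\mathsf{Tri}(m,D,W)$ has three disjoint sets $A,B,C$ of size at most $m$. For each pair $XY\in\{AB,BC,AC\}$, it has integer weights $U^{XY}_t(x,\beta)\in[0,W]$, where $x\in X\cup Y$, $1\le t\le D$, and $\beta\in\{0,1\}$. For $x\in X$ and $y\in Y$, let
\[
\varphi(x,y)=\sum_{t=1}^D\ \min_{\beta\in\{0,1\}}\bigl(U^{XY}_t(x,\beta)+U^{XY}_t(y,\beta)\bigr).
\]
The task is to compute the minimum of $\varphi(a,b)+\varphi(b,c)+\varphi(a,c)$ over $A\times B\times C$.

\myparagraph{Parameters.}
Let $\kappa$ be the least positive even integer with $\binom{\kappa}{\kappa/2}\ge m$, and let $R=2^\kappa=O(m\sqrt\kappa)$. A \emph{code} is an integer $a\in[0,R)$ with $\pop(a)=\kappa/2$. Fix maps from the codes onto $A$, $B$, and $C$. Put $\xi_0=R$ and $\xi_1=2R$.

Let $M=2^gR$ and $\ell=2D+g-1$, and let $\Lambda$ be $M$ times a large constant power of two. For $0\le\lambda\le\ell$, leaves of \emph{level} $\lambda$ have nominal depth $\lambda+\log(8\Lambda)$. Lengths on that level are measured in the unit $u_\lambda=2^{-\lambda}/(8\Lambda)$. The largest nominal depth is $H=O(D+\kappa+g)$, so we can choose $g$ with $2^g\ge2^{12}H$ and $2^g=O(D+\kappa)$. The levels $D,\dots,D+g-1$ are \emph{idle}.

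All windows have size $6M$. Some of them are \emph{tests}. The others have type $3$ and $\theta=0$. The \emph{value} of a window is $q$ for a test and $q-3M$ otherwise. Its \emph{nominal length} is its length minus its value, which is a constant. We list the allowed values of each window. Every other value gets a table entry so large that no optimal run uses it. For allowed values, the table entries of windows other than tests are $0$.

\myparagraph{Stages and ramps.}
A \emph{ramp} has a sign $\pm$ and consists of one \emph{stage} on each of its levels, in increasing order. A stage consists of four windows, separated by pads:
\begin{enumerate}
\item a test of type $4$, whose value is any code;
\item a window with value $\pm2M\beta-3\xi_\beta$, where $\beta\in\{0,1\}$ is the \emph{bit} of the stage, and $\beta=0$ on idle levels;
\item a test of type $3$, whose value is any $a+\xi_\beta$ with $a$ a code and $\beta\in\{0,1\}$;
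\item a window with value $2\xi_0$ or $2\xi_1$.
\end{enumerate}
The first stage of a ramp starts with an additional \emph{opening} window. There are four ramps.
\begin{center}
\begin{tabular}{cccl}
ramp & levels & sign & opening value\\ \hline
$\rA$ & $0,\dots,\ell$ & $+$ & $-4a$ for any code $a$\\
$\rB^-$ & $D,\dots,\ell$ & $-$ & $-4(R-1)$\\
$\rB^+$ & $D,\dots,\ell$ & $+$ & $0$\\
$\rC$ & $0,\dots,\ell$ & $-$ & $-4c$ for any code $c$
\end{tabular}
\end{center}
The program is
\[
\rA,\quad\text{joint},\quad\rB^-\text{ reversed},\quad\rB^+,\quad\text{joint},\quad\rC\text{ reversed}.
\]
A \emph{joint} is one padded window of level $\ell$ with any value in $[0,4R]$. In a reversed ramp, pairs are numbered from the right, and a position $t$ is read as $1-t$. This does not change any valuation $\nu(2^{\nd}t)$.

We pad each stage to nominal length $2\Lambda$ on the levels below $D$, and to $\Lambda$ on the other levels. We pad each joint to $2\Lambda$. Each half of the program then has nominal length
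\[
2\Lambda(2u_0-2u_D)+2\Lambda(2u_D-u_\ell)+2\Lambda u_\ell=\tfrac12 .
\]
So every stage starts at a nominal position that is a multiple of $2M$ units. We choose the pads inside the stages so that, in every test, the two leaves of pair $0$ meet at a nominal position congruent to $M$ modulo $2M$.

\myparagraph{Deviations.}
At a point of a ramp, let $V$ be the actual position minus the nominal position, in the current unit and in the direction of the ramp. A window adds its value to $V$, and passing to the next level doubles $V$. Ramps $\rA$ and $\rC$ start with $V=0$. Ramps $\rB^+$ and $\rB^-$ start at the same point, with $V=E$ and $V=-E$ for some number $E$.

A run is valid if and only if there is an integer $E$ such that, at both joints,
\begin{equation}\label{eq:joint}
\text{the final values of $V$ in the two adjacent ramps and the value of the joint sum to }0.
\end{equation}
Indeed, \eqref{eq:joint} says that the pieces fit together into $[0,1]$. If $E$ is an integer, then all deviations are integers, so all leaves are aligned. Conversely, the first pad of $\rB^+$ is aligned only if $E$ is an integer. Let $\|V\|$ be the distance from $V$ to the nearest multiple of $2M$.

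\myparagraph{Costs.}
A test on level $\lambda$ has $\theta=\theta_\lambda:=16DW\,2^{\ell-\lambda}$. Its table entry is $\theta_\lambda(\log M+(2\tau-5)q-\pop(q))$ plus a \emph{lookup}. So its cost is the lookup plus $\theta_\lambda\pi$, where the \emph{penalty} $\pi$ is the integer
\[
\pi=\log M+(2\tau-5)q-\pop(q)-\sum_{j=0}^q\nu(T+\tau j).
\]
Here $T=2^{\nd}t_0$. If $V$ is the deviation before the test, then $T\equiv M+V\pmod{2M}$.

Lookups are zero except in the type $3$ tests of non-idle levels. There, the lookup for the value $a+\xi_\beta$ is $U_t(x,\beta)$, where $x$ is the element with code $a$ in the set after which the ramp is named. In $\rB^-$ we use the element with code $R-1-a$ instead. The $t$-th level below $D$ uses $U^{AC}_t$. The $t$-th level after the idle ones uses $U_t^{AB}$ in $\rA$ and $\rB^-$, and $U_t^{BC}$ in $\rB^+$ and $\rC$. The lookups of a run sum to at most $6DW$.

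Call a test \emph{safe} if $\|V\|+\tau q<M$. It \emph{passes} if it is safe and $\pi=0$.

\begin{lemma}\label{lem:test}
Every test has $\pi\ge-H$. A safe test has $\pi\ge0$, and it passes if and only if $V+\tau\rho\equiv0\pmod{2M}$ for some $\rho\preceq q$.
\end{lemma}
\begin{proof}
If $\tau=4$ and $4\nmid T$, the sum in $\pi$ is at most $q+1$. Then $\pi>0$, and the congruence has no solution.

Otherwise, let $e=\nu(T+\tau\rho)$ be the largest valuation in the sum. For $j\ne\rho$ we have $\nu(\tau(j-\rho))<e$, since otherwise some term between $\rho$ and $j$ would have a valuation larger than $e$. Thus $\nu(T+\tau j)=\nu(\tau)+\nu(j-\rho)$. Using $\sum_{x=1}^y\nu(x)=y-\pop(y)$ and $\nu(\tau)+1=2\tau-5$, we get
\[
\pi=(\log M-e)+\bigl(\pop(\rho)+\pop(q-\rho)-\pop(q)\bigr).
\]
The second term is nonnegative, and it is zero exactly if $\rho\preceq q$. Also $e\le H$. In a safe test, no $T+\tau j$ is divisible by $2M$. Hence $e\le\log M$, with equality exactly if $V+\tau\rho\equiv0\pmod{2M}$.
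\end{proof}

Apart from the term $\pm2M\beta$, the values in one stage have absolute sum at most $18R$. So $\|V\|+40R$ at most doubles from the start of one level to the start of the next.

Let $V_D$ be the deviation of $\rA$ at the start of level $D$. By~\eqref{eq:joint} for the first joint, $E-V_D$ is the sum of the values in that joint and on the levels $\lambda\ge D$ of $\rA$ and $\rB^-$, each multiplied by $2^{D-\lambda}$. The bits are zero on the idle levels, so every valid run satisfies
\begin{equation}\label{eq:valley}
|E-V_D|\le2\,(36R+4M2^{-g})+4R\le100R .
\end{equation}

\begin{lemma}\label{lem:lanes}
Suppose that all tests on the levels below $\lambda$ pass in a valid run.
\begin{enumerate}
\item In each ramp, these tests use one code $a$, and each of type $3$ uses the bit of its stage. After each of these stages, $V$ is a multiple of $2M$ minus $2(a+\xi-\xi')$, where $\xi,\xi'\in\{\xi_0,\xi_1\}$.
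\item If $\lambda>D$, then the codes of $\rB^+$ and $\rB^-$ are $b$ and $R-1-b$ for some code $b$, and $E=2M\sum_{i<D}\beta_i2^{D-i}-4b$, where the $\beta_i$ are the bits of $\rA$.
\item All tests on the levels $\lambda,\dots,\lambda+g-8$ are safe.
\end{enumerate}
\end{lemma}
\begin{proof}
All congruences are modulo $2M$. The numbers that we compare are much smaller than $M$, so congruences between them are equalities.

Suppose that a type $4$ test is reached with $V\equiv-4(a+\xi-\xi')$ for a code $a$, and that it passes with value $q$. By Lemma~\ref{lem:test}, $a+\xi-\xi'\preceq q<R$. This forces $\xi=\xi'$ and $a\preceq q$, and then $q=a$ because both are codes. Now $V\equiv-3a$, and after the second window $V\equiv-3(a+\xi_\beta)$.

If the type $3$ test passes, its value $q$ satisfies $a+\xi_\beta\preceq q$. Both numbers have $\kappa/2+1$ ones, so they are equal. After the fourth window, $V\equiv-2(a+\xi_\beta-\xi')$, and the next level doubles this. Claim 1 follows by induction for $\rA$ and $\rC$, starting from their opening windows.

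If the first tests of $\rB^+$ and $\rB^-$ pass with values $q$ and $q'$, then $E\equiv-4\rho$ and $-E-4(R-1)\equiv-4\rho'$ for some $\rho\preceq q$ and $\rho'\preceq q'$. So $\rho+\rho'=R-1$, and hence $\pop(\rho)+\pop(\rho')=\kappa$. This forces $\rho=q$ and $\rho'=q'$, and the same induction applies to both ramps. By claim 1 for $\rA$, the deviation $V_D$ is within $8R$ of $2M\sum_{i<D}\beta_i2^{D-i}$. Together with~\eqref{eq:valley}, this gives claim 2.

By claim 1, $\|V\|\le8R$ at the start of level $\lambda$ in $\rA$ and $\rC$, and also in $\rB^\pm$ if $\lambda>D$. If $\lambda\le D$, then~\eqref{eq:valley} gives $\|E\|+40R\le148R\cdot2^{D-\lambda}$. So at the start of any level $\lambda'\ge\lambda$, every ramp has $\|V\|+40R\le148R\cdot2^{\lambda'-\lambda}$. For $\lambda'\le\lambda+g-8$, this is less than $M$. Within the stage, $\|V\|$ grows by at most $18R$, and $\tau q\le9R$. Claim 3 follows.
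\end{proof}

\begin{lemma}\label{lem:program}
The program has a valid run, and the minimum cost of a valid run equals the optimum of the instance of $\mathsf{Tri}$.
\end{lemma}
\begin{proof}
Choose codes $a,b,c$ and three words of $D$ bits, one for each of $AB$, $BC$, and $AC$. Use the codes $a$, $R-1-b$, $b$, and $c$ in the four ramps. Give every non-idle stage the bit that belongs to its lookup, and use the bit of each stage in its last three windows. Take $E$ as in Lemma~\ref{lem:lanes}(2).

At each joint the multiples of $2M$ cancel, because the two adjacent ramps have opposite signs. The joint values $2a+2(R-1-b)$ and $2b+2c$ satisfy~\eqref{eq:joint}, so the run is valid. Every test has $V+\tau q\equiv0\pmod{2M}$. By Lemma~\ref{lem:test}, Lemma~\ref{lem:lanes}(3), and induction on the level, all tests pass. The cost of the run is the sum of its lookups. For the best words, this is $\varphi(a,b)+\varphi(b,c)+\varphi(a,c)\le6DW$.

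Now take a valid run in which some test does not pass, and let $\lambda$ be the lowest level of such a test. This test is safe, so it costs at least $\theta_\lambda$. By Lemma~\ref{lem:lanes}(3), negative penalties occur only on the levels from $\lambda+g-7$ on. Each level has at most eight tests, so these penalties save at most
\[
8H\sum_{i\ge g-7}2^{-i}\theta_\lambda=2^{11-g}H\theta_\lambda\le\theta_\lambda/2 .
\]
The run costs at least $\theta_\lambda/2\ge8DW$, so it is not optimal.

Hence all tests pass in an optimal run. By Lemma~\ref{lem:lanes}, the final deviation of each ramp is within $4R$ of $\pm2M\sum_{i=0}^\ell\beta_i2^{\ell-i}$. Here the $\beta_i$ are the bits of the ramp, except that $\rB^+$ and $\rB^-$ take their bits for $i<D$ from $\rA$. Since $12R<2M$, equation~\eqref{eq:joint} forces the two sums at each joint to be equal, and so their bits are equal. Thus $\rA$ and $\rC$ agree below level $D$. From level $D$ on, $\rA$ agrees with $\rB^-$, and $\rB^+$ agrees with $\rC$. The cost is therefore the sum of the lookups for some triple $(a,b,c)$ and three shared words, which is at least the optimum of the instance.
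\end{proof}

The program has $K=O(M\ell)=m(D+\log m)^{O(1)}$ leaves, and we can take $Z=2^{O(D)}(mW)^{O(1)}$. Lemmas~\ref{lem:histogram} and~\ref{lem:program} give the following.

\begin{corollary}\label{cor:tri}
In $m(D+\log(mW))^{O(1)}$ time, $\mathsf{Tri}(m,D,W)$ reduces to computing $\Ink(P)$ for one histogram $P$. It has at least $m$ and at most $m(D+\log m)^{O(1)}$ vertices, and integer coordinates of $O(D+\log(mW))$ bits.
\end{corollary}

\subsection{Cliques and cuts}
\begin{theorem}\label{thm:lower}
Let $\alpha\ge1$.
\begin{enumerate}
\item Suppose that $\Ink(P)$ can be computed in $O(n^\alpha L^{O(1)})$ time for histograms with $L$-bit integer coordinates. Then, for every fixed $k$, the minimum weight of a $3k$-clique in an $N$-node graph with polynomially bounded integer edge weights can be computed in $N^{\alpha k+O(1)}$ time. The $O(1)$ term does not depend on $k$.
\item Suppose that $\Ink(P)$ can be computed in $O(n^\alpha)$ time for histograms with polynomially bounded integer coordinates. Then Max-Cut on $N$ nodes with integer edge weights in $[0,2^N]$ can be solved in $2^{\alpha N/3}N^{O(1)}$ time.
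\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathbf u(x)\in\{0,\dots,W\}^D$ and $\mathbf v(y)\in\{0,1\}^D$. The weights $U_t(x,\beta)=\beta\,\mathbf u_t(x)$ and $U_t(y,\beta)=W[\beta\ne\mathbf v_t(y)]$ make $\varphi(x,y)$ the inner product of $\mathbf u(x)$ and $\mathbf v(y)$. One more coordinate adds an arbitrary nonnegative weight that depends only on $x$. We apply this to the three-way splittings of Ne\v{s}et\v{r}il and Poljak~\cite{NP} and of Williams~\cite{Williams}.

For cliques, shift the edge weights to be nonnegative, and give non-edges and loops a prohibitive weight. Let $A,B,C$ be copies of the family of $k$-sets of nodes. Let $\mathbf v(y)$ be the indicator vector of $y$, and let $\mathbf u_t(x)$ be the total weight between $x$ and node $t$. The extra coordinate counts the weight inside each of the three chosen sets once. Then $m\le N^k$ and $D=N+1$.

For Max-Cut, we minimize the weight of the uncut edges. Split the nodes into three groups of nearly equal size, and let $A,B,C$ be their sets of $2$-colorings. The coordinates are pairs of a node and a color. Let $\mathbf v(y)$ indicate the pairs used by $y$. Let $\mathbf u_t(x)$ be the weight between the node of $t$ and the nodes to which $x$ gives the color of $t$. The extra coordinate counts the uncut edges inside each group. Then $m=\Theta(2^{N/3})$, $D=O(N)$, and $W=2^{O(N)}$, so the coordinates of the histogram are polynomial in $m$.

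Both claims now follow from Corollary~\ref{cor:tri}.
\end{proof}

Let $\omega$ be the exponent of matrix multiplication. The \emph{clique hypothesis} states that, for no $\varepsilon>0$, can $3k$-cliques be detected in $O(N^{(\omega-\varepsilon)k})$ time for all large $k$. The \emph{combinatorial clique hypothesis} states the same with $3$ in place of $\omega$ for combinatorial algorithms, an informal term that excludes fast matrix multiplication (see~\cite{ABV}). Our reduction is combinatorial.

\begin{corollary}
Let $\varepsilon>0$. Under the combinatorial clique hypothesis, no combinatorial algorithm computes an \mip of a histogram in $O(n^{3-\varepsilon}L^{O(1)})$ time. Under the clique hypothesis, no algorithm does so in $O(n^{\omega-\varepsilon}L^{O(1)})$ time.
\end{corollary}

\section{Conclusion and open problems}\label{sec:conclusion}
We computed an \mip of a rectilinear polygon without holes in the time of one $(\min,+)$-product, which is now truly subcubic. We also showed that the problem is at least as hard as minimum weight clique, already for histograms. So the cubic algorithms of Lingas et al.\ for histograms and of Kim et al.\ for general polygons have the best exponent among combinatorial algorithms, unless the combinatorial clique hypothesis fails. Two questions remain.
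\begin{enumerate}
\item[A.] Is the exponent of the \mip problem equal to that of the $(\min,+)$-product? Our results place it between the exponents of minimum weight clique and of the $(\min,+)$-product.
\item[B.] How fast can the problem be solved when all coordinates are integers of size $O(n)$? Our reduction needs larger coordinates.
\end{enumerate}

\end{document}
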